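\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\zl}{\Z_l}\newcommand{\ql}{\Q_l}
\newcommand{\La}{\Lambda}\newcommand{\Ga}{\Gamma}\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}\newcommand{\ot}{\otimes}
\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}\newcommand{\fA}{\mathfrak A}
\newcommand{\one}{\mathbf 1}\newcommand{\bG}{\overline G}
\DeclareMathOperator{\Det}{Det}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\coker}{coker}
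\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Section}[2]{\par\bigskip\bigskip{\large #1.\ \ {\sc #2}}\par\nopagebreak}
\newenvironment{stat}[1]{\begin{description}\item[{\normalfont\scshape #1.}]\itshape}{\end{description}}
\newcommand{\proof}{{\sc Proof.}\ }

\begin{document}
\title{Equivariant Iwasawa theory: the residue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note sharpens the theorem of Ritter and Weiss [15] that the logarithmic pseudomeasure $t_{K/k}$ is integral, and hence the ``main conjecture'' of equivariant Iwasawa theory true, if $\mu(K/k)=0$ and $G=G(K/k)$ is a pro-$l$ group with an abelian subgroup of index $l$. For the existence part of the conjecture, the restriction on $G$ has since been removed by Ritter and Weiss [16] and by Kakde [11]. Johnston and Nickel [10] have removed the restriction on $\mu$ when $G$ has an abelian Sylow $l$-subgroup.

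Two limitations lie in the statement itself. It ties the $L$-function to arithmetic only up to a unit of the Iwasawa algebra, and it requires $K$ to contain the cyclotomic $\zl$-extension of $k$. We determine the unit exactly at $s=1$, on all permutation characters, and so obtain the conjecture on these characters for \emph{finite} extensions as well. Leopoldt's conjecture is not assumed.

Let $l$ be an odd prime, $k$ a totally real number field with cyclotomic $\zl$-extension $k_\infty$, and $K\supseteq k_\infty$ a totally real Galois extension of $k$ with $[K:k_\infty]<\infty$. The group $G=G(K/k)$ is arbitrary. Let $S$ be a finite set of places of $k$ containing the archimedean ones and those ramified in $K$, and let $k_S$ be the maximal extension of $k$ unramified outside $S$. We use $\La G=\zl[[G]]$, its total ring of fractions $\cQ G$, the maps $\Det$ and $\partial$ on $K_1(\cQ G)$, and the Iwasawa $L$-function $L_{K/k}$ as in [14]. We also need the following notation.

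\begin{enumerate}
\item[] Let $f$ be a map of modules over a semisimple ring and $\alpha:\ker f\to\coker f$ a homomorphism. Then $f^\alpha$ is the sum of $f$ and of a projection onto $\ker f$ followed by a lift of $\alpha$. A complex $C_2\to C_1\to C_0$ over such a ring gives a map $c:C_2\oplus C_0\to C_1$ with kernel $H_2\oplus H_0$ and cokernel $H_1$. On $C_2$ it is the differential, and on $C_0$ it is a projection onto the boundaries followed by a section of the differential. The classes in $K_1$ formed below do not depend on these splittings.

\item[] $C=[C_2\to C_1\to C_0=\La G]$ is a complex of finitely generated projective modules representing $\La G\,\hat\ot^{\mathbb L}_{\La G(k_S/k)}\zl$. It comes from resolving the module $Y$ of [14], and its homology is $0,X,\zl$, with $X$ the Iwasawa module. Over $\cQ G$ the map $c$ is bijective, and $\mho=[C_2\oplus C_0,c,C_1]$ is the refined Iwasawa module. A \emph{frame} is an isomorphism $\beta:C_1\to C_2\oplus C_0$. Since $\La G$ is semilocal, the preimages of $\mho$ under $\partial$ are precisely the elements
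$$\Theta(\beta)=[\beta c]\in K_1(\cQ G)\,.$$

\item[] Let $F/k$ be a finite Galois subextension of $K/k$ with group $\bG$, and let $c_F$ be the map $c$ of $\ql\bG\ot_{\La G}C$. The $l$-adic and the real logarithm give
$$\log_l:\ql\ot(\cO_F^\times\oplus\Z)\to\ql\ot F\,,\qquad
\log_\infty:\R\ot(\cO_F^\times\oplus\Z)\xrightarrow{\ \simeq\ }\R\ot F\,,$$
where $1\in\Z$ is sent to $0$ and to $1/[F:\Q]$, respectively. Class field theory identifies the kernel and cokernel of $\log_l$ with those of $c_F$ (Lemma 1). Fix a $\Q\bG$-isomorphism $\varphi:F\to\Q\ot(\cO_F^\times\oplus\Z)$, take any $\ql\bG$-isomorphism $\alpha:\ker c_F\to\coker c_F$, and set
$$\Theta_F(\beta)=[\beta c_F^\alpha]\,[\varphi\log_l^\alpha]^{-1}\in K_1(\ql\bG)\,,\qquad
L_{F/k}(\chi)=\frac{L_S^*(1,\chi)}{\Det[\varphi\log_\infty](\chi)}\,.$$
Here $L_S^*(1,\chi)$ is the leading coefficient, in powers of $1-s$, of the \emph{complex} Artin $L$-function. The element $\Theta_F(\beta)$ is independent of $\alpha$. Its boundary $\mho_{F/k}=\partial\Theta_F(\beta)\in K_0T(\zl\bG)$ depends only on $F/k$, $S$ and $\varphi$.
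\end{enumerate}

\begin{stat}{Theorem}
Assume that $\mu(K/k)=0$ or that $G$ has an abelian Sylow $l$-subgroup. Then there is a frame $\beta$ such that
\begin{enumerate}
\item[{\rm(i)}] $\Det\Theta(\beta)=L_{K/k}$, and
\item[{\rm(ii)}] $\Det\Theta_F(\beta)(\chi)=L_{F/k}(\chi)$ for every finite Galois subextension $F/k$ and every virtual permutation character $\chi$ of $G(F/k)$.
\end{enumerate}
Moreover, with no assumption on $\mu$ or on $G$, every frame satisfying {\rm(i)} satisfies {\rm(ii)}.
\end{stat}

Part (i) is the existence part of the ``main conjecture'', which we quote from [16] and [10, Corollary 1.2]. Our contribution is the last sentence of the theorem. If $F$ satisfies Leopoldt's conjecture, (ii) follows from Colmez's residue formula [5]. Descent under that hypothesis is due to Burns and Venjakob [2] and to Johnston and Nickel [9]. If Leopoldt's conjecture fails for a field, Colmez's formula for it reads $0=0$, whereas (ii) remains an equality of non-zero rational numbers.

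Taking $K=Fk_\infty$, and recalling that $\Det$ is injective on $K_1(\ql\bG)$, we get

\begin{stat}{Corollary}
Let $F/k$ be a finite Galois extension of totally real fields, and suppose that all characters of its group $\bG$ are virtual permutation characters. Assume that $\mu(Fk_\infty/k)=0$ or that $\bG$ has an abelian Sylow $l$-subgroup. Then there is a unique $\Theta\in K_1(\ql\bG)$ with $\Det\Theta=L_{F/k}$, and it satisfies $\partial\Theta=\mho_{F/k}$.
\end{stat}

For the symmetric group of degree $d$ this is unconditional when $l^2>d$, so for all odd $l$ when $d\le8$. The statement is modelled on the $l$-part of the leading term conjecture at $s=1$ [1]. We work with the definitions above and do not compare normalizations.

In the setting of [15], with $G$ pro-$l$ and $\mu=0$, the theorem turns integrality into a formula. For an arbitrary frame $\beta$, (i) says that $t_{K/k}=\mathbb L\Theta(\beta)+\mathbb Lv$ with $v\in K_1(\La G)$, where $\mathbb L$ is the integral logarithm. By the theorems of Roquette and Ritter--Segal, every rational-valued character $\chi$ of $\bG$ is a virtual permutation character. So (ii) gives the value of $\chi$ on the image of $\mathbb Lv$ in $T(\zl\bG)$. It is
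$$\frac1l\log\frac{a(\chi)^l}{a(\psi_l\chi)}\,,\qquad a=L_{F/k}/\Det\Theta_F(\beta)\,,$$
with $\psi_l$ the Adams operation. One would like (ii) for all characters. That would contain Stark's conjecture for $F/k$, and we do not prove it.

In \S1 the theorem is reduced to a formula for a single field. We then compute one derivative of a pseudomeasure, taken in a direction ramified at auxiliary primes, in two ways: by the abelian main conjecture in \S2, and by counting lattice points in \S3. The comparison is in \S4. The use of such derivatives goes back to Kolyvagin; compare Kurihara [12]. The cup products in Lemma 6 are those of Spie\ss{} [18] and Dasgupta and Spie\ss{} [6]. Lemma 5 is suggested by the topological view of zeta values initiated by Nori [13].

\Section{1}{Descent}

Let $E$ be a totally real number field of degree $n$, with ring of integers $\cO$ and absolute Galois group $G_E$. Let $S$ be a finite set of places containing those above $l$ and $\infty$. Put
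$$H_i=H_i(G(E_S/E),\zl)\,,\qquad \Ga=G(E_\infty/E)\,,\qquad \La=\La\Ga\,.$$
Fix a generator $\ga$ of $\Ga$ and a lift $\tilde\ga\in G_E$. Write the cyclotomic character as $\omega\kappa$, with $\omega$ the Teichm\"uller character and $\kappa:\Ga\to1+l\zl$. Artin maps send uniformizers to arithmetic Frobenius elements. For a prime $\fq\nmid l$, let $\sigma_\fq\in G_E$ be a Frobenius lift and $\tau_\fq$ a lift of a generator of tame inertia, both in one decomposition group.

Let $A$ be the group of a totally real abelian extension of $E$ which is finite over $E_\infty$ and unramified outside a finite set $\Sigma\supseteq S$. Its Deligne--Ribet pseudomeasure $\la_\Sigma(A)$ satisfies $(a-1)\la_\Sigma(A)\in\La A$ for $a\in A$, and
$$(\chi\kappa^j)(\la_\Sigma(A))=L_\Sigma(1-j,\chi\omega^{-j})$$
for $j\ge1$ and $\chi$ of finite order [3,7]. Adding $\fq$ to $\Sigma$ multiplies it by $1-N\fq^{-1}\sigma_\fq$. Let $Y_\Sigma(A)$ be the compact $\La A$-module which receives the universal continuous crossed homomorphism $d$ on $G(E_\Sigma/E)$. It is finitely generated of projective dimension $\le1$. The abelian main conjecture holds without any hypothesis on $\mu$ [10, Theorem 1.1], and says:
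\begin{equation}\tag{MC}
\mathrm{Fitt}_{\La A}\big(Y_\Sigma(A)/\La A\,dg\big)=\big((g-1)\la_\Sigma(A)\big)
\quad\text{if $g\in G_E$ has infinite order in $A$.}
\end{equation}
We omit $A$ from the notation when $A=\Ga$. Then $Y_S=X\oplus\La\,d\tilde\ga$, where $X$ is now the Iwasawa module of $E_\infty$. By the weak Leopoldt conjecture, which is a theorem for $E_\infty$, we have $\mathrm{Tor}_i^\La(\zl,Y_S)=H_{i+1}$.

\begin{stat}{Lemma 1}
There is a canonical exact sequence
$$0\to\ql\ot H_2\xrightarrow{\ \iota\ }\ql\ot\cO^\times\xrightarrow{\ \log_l\ }\ql\ot E\xrightarrow{\ \rho\ }\ql\ot H_1\to0\,.$$
In finite extensions unramified outside $S$ it is compatible with corestriction, norm and trace.
\end{stat}

\proof For $x\in E^\times$ prime to $S$, the map $\rho$ sends $\log_lx$ to the Artin symbol of the ideal $(x)$. Exactness at the last two terms is class field theory. Note that $\log\kappa\circ\rho=\Tr_{E/\Q}$.

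For a finite set $Q$ of primes outside $S$, the elements $d\tau_\fq$ give an exact sequence
$$0\to\bigoplus_{\fq\in Q}\La/(\sigma_\fq-N\fq)\to Y_{S\cup Q}\to Y_S\to0\,.$$
Indeed, by (MC) the kernel on the left is finite, hence zero. Take a free resolution $0\to C_2\to C_1\to Y_S\to0$, lift $C_1\to Y_S$ to $Y_{S\cup Q}$, restrict to $C_2$ and tensor with $\zl$. This gives the connecting map
$$H_2\to\bigoplus_{\fq\in Q}\zl/(N\fq-1)\cdot\tau_\fq=\bigoplus_{\fq\in Q}\cO_\fq^\times(l)\,,$$
where $(l)$ denotes the maximal pro-$l$ quotient and the equality is local reciprocity.

Pass to the limit over $Q$ in the long exact Tor sequence. By Tate's theorem $H_2(G_E,\zl)=0$. So $H_2$ is identified with the kernel of the Artin map $\prod_{\fq\notin S}\cO_\fq^\times(l)\to G_E^{\mathrm{ab}}(l)$. On the product over all finite primes, the kernel of the Artin map is the image of $\zl\ot\cO^\times$. This group embeds in the product over $\fq\notin S$, by Kummer theory and Chebotarev's theorem. We thus get an isomorphism $\iota$ from $H_2$ onto the kernel of $\zl\ot\cO^\times\to\prod_{\fp\in S,\,\fp\nmid\infty}\cO_\fp^\times(l)$. All the maps used are functorial, and the lemma follows.

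The next result is the theorem for the trivial character. It is proved in \S\S2--4.

\begin{stat}{Proposition}
Let $C_2\to C_1\to C_0$ be a complex of finitely generated free $\La$-modules representing $\La\hat\ot^{\mathbb L}_{\La G(E_S/E)}\zl$. Let $\beta:C_1\to C_2\oplus C_0$ be an isomorphism with $\det(\beta c)=\la_S$. Then
$$\frac{\det(\beta c_E^\alpha)}{\det\log_l^\alpha}=\frac{\zeta_{E,S}^*(1)}{\det\log_\infty}\,,$$
where both denominators are taken in the same $\Q$-bases of $\Q\ot(\cO^\times\oplus\Z)$ and $E$.
\end{stat}

Any two such complexes become isomorphic after adding split exact ones. Changing $\beta$, or adding a split exact summand, multiplies $\det(\beta c)$ by a unit of $\La$ and $\det(\beta c_E^\alpha)$ by the augmentation of that unit. So it suffices to treat one complex and one $\beta$.

Choose $g_1,\dots,g_r\in G_{E_\infty}$, $r\ge1$, such that the $dg_j$ generate $X$. By (MC) they have an $r\times r$ relation matrix $J$ with $\det J=(\ga-1)\la_S$. We take the complex
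$$\La^r\xrightarrow{\ (J,0)\ }\La^r\oplus\La\longrightarrow\La\,,$$
whose second map is $0$ on $\La^r$ and $\ga-1$ on $\La$, and we take $\beta=\mathrm{id}$. Matrices act on rows, and $J(1)$ denotes the augmentation of $J$. Thus $H_2=\ker J(1)$ and $H_1=\coker J(1)\oplus\zl\tilde\ga$.

\begin{stat}{Lemma 2}
Let $f$ be a square matrix over $\ql$ with kernel of dimension $\delta$. Border it by $\delta$ columns and $\delta$ rows. Then
$$\det\begin{pmatrix}f&B\\ B'&D\end{pmatrix}=(-1)^\delta\det f^{\alpha'}\,,$$
where $\alpha'$ sends $\eta\in\ker f$ to the class of $\eta BB'$.
\end{stat}

Indeed, both sides vanish unless $B$ is injective on $\ker f$. If it is injective, row operations replace $D$ by $-1$. The determinant is then $(-1)^\delta\det(f+BB')$, and $f+BB'$ is a choice of $f^{\alpha'}$.

\Section{2}{Auxiliary primes}

Let $U$ be the group of totally positive units of $E$, put $\cO_l=\zl\ot\cO$, and let $\delta$ be the rank of $H_2$. By Lemma 1, $\delta$ is the Leopoldt defect. Choose linear forms $\phi_1,\dots,\phi_\delta:\zl\ot U\to\zl$ which are independent on $\iota H_2$. Choose $b_1,\dots,b_\delta\in l\cO_l$ of trace $0$ such that $\rho(b_1),\dots,\rho(b_\delta),\rho(1)$ is a basis of $\ql\ot H_1$. From now on $\alpha$ is given by
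$$\alpha(\eta)=\sum_i\phi_i(\iota\eta)\rho(b_i)\quad\text{on }H_2\,,\qquad\alpha(1)=\rho(1)\quad\text{on }H_0\,.$$

Put $\Ga_m=\kappa^{-1}(1+l^m\zl)$. We take $m$ so large that $w=l^m/[\Ga:\Ga_m]$ does not depend on $m$. Let $\Delta=\langle z\rangle$ be cyclic of order $l^m$, and set
$$\fA=\zl[\Delta]/(1+z+\dots+z^{l^m-1})\,,\qquad R=\fA/(z-1)=\Z/l^m\,.$$
The element $z-1$ is not a zero divisor in $\fA$. For a measure $\nu\in\fA[[\Ga]]$ put $I(\nu)=\int_{\Ga_m}\kappa\,d\nu$. If $\ga_M$ generates $\Ga_M$, then $(\ga_M-1)/(\ga-1)\to0$ as $M\to\infty$. So we may fix $M\ge m$ such that $I$ maps all multiples of $(\ga_M-1)/(\ga-1)$ into $(z-1)^{\delta+1}\fA$.

\begin{stat}{Lemma 3}
There are primes $\fq_i=(\pi_i)$ of degree one, $0\le i\le\delta$, with $\pi_i$ totally positive, and a character $\psi:G_E\to R$, with the following properties.
\begin{enumerate}
\item[{\rm1.}] The $N\fq_i$ are distinct and prime to $S$.
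\item[{\rm2.}] $\pi_i\equiv\exp b_i\bmod l^M$ for $i\ge1$, while $\pi_0\equiv1+l^m\bmod l^{2m}$ and $\pi_0\equiv1\bmod\fq_1\cdots\fq_\delta$.
\item[{\rm3.}] $\psi$ is unramified outside the $\fq_i$ and maps the inertia group of each $\fq_i$ onto $R$.
\item[{\rm4.}] If $-\ell_i:E_{\fq_i}^\times\to R$ is the local component of $\psi$, then $\ell_i\equiv\phi_i$ on $U$ for $i\ge1$.
\end{enumerate}
\end{stat}

\proof The finite group $V=\{x\in E^\times:(x)\text{ is an $l^m$-th power}\}/(E^\times)^{l^m}$ contains $U/U^{l^m}$. Extend the $\phi_i$ to homomorphisms $V\to R$ and put $\phi_0=-\sum_{i\ge1}\phi_i$.

Complex conjugation acts by inversion on $\mu_{l^m}$. Hence $V$ injects into $E(\mu_{l^m})^\times$ modulo $l^m$-th powers, and the Kummer extension of $E(\mu_{l^m})$ defined by $V$ has group $\Hom(V,\mu_{l^m})$. Complex conjugation inverts this group too. So the Kummer extension is linearly disjoint, over $E(\mu_{l^m})$, from the maximal abelian extension of $E$.

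Condition 2 prescribes a narrow ray class for $\fq_i$, and this class has norm $\equiv1\bmod l^m$. By Chebotarev's theorem we can therefore choose $\fq_1,\dots,\fq_\delta$, and then $\fq_0$, so that 1 and 2 hold and the power residue symbol $\ell_i:\cO_{\fq_i}^\times\twoheadrightarrow\mu_{l^m}\simeq R$ induces $\phi_i$ on $V$.

Since $\sum_{i\ge0}\phi_i=0$, the character $-\sum_{i\ge0}\ell_i$ of the unit id\`eles factors through their image in the id\`ele class group modulo $l^m$-th powers. As $R$ is self-injective, it extends to the required $\psi$. Lemma 3 is proved.

Put $\Sigma=S\cup\{\fq_0,\dots,\fq_\delta\}$. Through $z^\psi$, the group $\Ga\times\Delta$ is a quotient of $G(E_\Sigma/E)$. Since $z-1,\ga-1$ is a regular sequence in $\fA[[\Ga]]$, the image $\la'$ of the pseudomeasure $\la_\Sigma(\Ga\times\Delta)$ lies in $\fA[[\Ga]]$. The quantity to be computed twice is $\xi=I(\la')$. Interpolation at $j=1$ gives
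\begin{equation}\tag{2.1}
\xi=\sum_\fb\omega(N\fb)^{-1}z^{\psi(\fb)}N\fb^{-s}\Big|_{s=0}\,,
\end{equation}
where $\fb$ runs through the integral ideals prime to $\Sigma$ with $N\fb\equiv\omega(N\fb)\bmod l^m$. Limits of elements of $\Z/l^m$, as $m\to\infty$, are understood as limits of arbitrary lifts to $\zl$.

\begin{stat}{Lemma 4}
The element $\xi$ is divisible by $(z-1)^\delta$. If $\xi_m$ is the image of $\xi/(z-1)^\delta$ in $\Z/l^m$, then
$$\lim_{m\to\infty}\xi_m=-(-1)^\delta\,w\,\det(\beta c_E^\alpha)\,.$$
\end{stat}

\proof Choose $\sigma_i=\sigma_{\fq_i}$ and $\tau_i=\tau_{\fq_i}$ with $\psi(\sigma_i)=0$ and $\psi(\tau_i)=1$. Choose $g\in\tilde\ga\langle\tau_0\rangle$ with $\psi(g)=0$, and put $Z=Y_\Sigma(\Ga\times\Delta)/(dg)$. Modulo $z-1$ and the $d\tau_i$, the module $Z$ becomes $X$. By Nakayama's lemma it is generated by
$$dg_1,\dots,dg_r,\ d\tau_1,\dots,d\tau_\delta,\ d\tau_0\,,$$
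and the rows of $J$ lift to $r$ relations between these generators. The tame relations $\sigma_i\tau_i=\tau_i^{N\fq_i}\sigma_i$ give $\delta+1$ more:
\begin{equation}\tag{2.2}
(1-z)\,d\sigma_i+\big(\sigma_i-(1+z+\dots+z^{N\fq_i-1})\big)\,d\tau_i=0\qquad(i=1,\dots,\delta,0)\,.
\end{equation}
Let $\tilde J$ be the square matrix of all these relations. By (MC),
$$\det\tilde J=v\,(\ga-1)\la_\Sigma(\Ga\times\Delta)\quad\text{with }v\in\La[\Delta]\,.$$
Modulo $z-1$ the matrix $\tilde J$ is block triangular, with determinant $(\ga-1)\la_S\prod_i(\sigma_i-N\fq_i)\ne0$. Comparison with the Euler factors gives $v\equiv\prod_i(-N\fq_i)\bmod(z-1)$. So $v$ is a unit, and its image in $R[[\Ga]]$ is $(-1)^{\delta+1}$.

Now pass to $\fA[[\Ga]]$. There the coefficient displayed in front of $d\tau_i$ in (2.2) is $\sigma_i-1$. For $i\ge1$ it is a multiple of $\ga_M-1$, because $N\fq_i\equiv1\bmod l^M$. Hence
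$$\det\tilde J\equiv(1-z)^\delta(\sigma_0-1)\,\cD\mod\big((z-1)^{\delta+1},\ga_M-1\big)\,,\qquad
\cD=\det\begin{pmatrix}J&B\\ B'&D\end{pmatrix}\in\La\,.$$
Here $(J,B)$ consists of the lifted relations and $(B',D)$ of coordinates of $d\sigma_1,\dots,d\sigma_\delta$, both taken at $z=1$ and without the column of $d\tau_0$. As $\ga-1$ is not a zero divisor modulo $(z-1)^{\delta+1}$, we obtain
$$\la'\equiv-(z-1)^\delta\,\frac{\sigma_0-1}{\ga-1}\,\cD\mod\Big((z-1)^{\delta+1},\frac{\ga_M-1}{\ga-1}\Big)\,.$$

The image of $\sigma_0$ in $\Ga$ is $\ga^a\in\Ga_m$, with $a=\log N\pi_0/\log\kappa(\ga)$. In $R[\Ga/\Ga_m]$ the element $(\ga^a-1)/(\ga-1)$ is $a/[\Ga:\Ga_m]$ times the sum of all group elements. Modulo $z-1$, the functional $I$ is the coefficient of $1$ in this group ring. So $(z-1)^\delta$ divides $\xi$, and
$$\xi_m\equiv-w\,l^{-m}a\,\cD(1)\bmod l^m\,.$$

It remains to let $m\to\infty$. For $\eta\in\ker J(1)$, the connecting map in the proof of Lemma 1 takes the value $-\sum_i(\eta B(1))_i\,\tau_i$. Applying $\psi$ to each component gives
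$$(\eta B(1))_i\equiv\ell_i(\iota\eta)\equiv\phi_i(\iota\eta)\bmod l^m\,.$$
The $i$-th row of $B'(1)$ represents the image of $\sigma_i=\rho(\log_l\pi_i)$ in $\ql\ot\coker J(1)$, and this tends to $\rho(b_i)$. By Lemma 2, $\cD(1)$ tends to $(-1)^\delta\det J(1)^\alpha$, with $\alpha$ restricted to $H_2$.

Finally, $l^{-m}a$ tends to $n/\log\kappa(\ga)$, which is the $\tilde\ga$-coordinate of $\alpha(1)$. The product of this number and $\det J(1)^\alpha$ is $\det(\beta c_E^\alpha)$. Lemma 4 is proved.

\Section{3}{Lattice points}

Identify $\R\ot E$ with $\R^n$. Choose a positively oriented $\Z$-basis of $\cO$, and a $\Z$-basis $\varepsilon_1,\dots,\varepsilon_{n-1}$ of $U$ with $\det\log_\infty>0$. Determinants refer to these bases. \emph{In this section $\pm$ denotes signs which depend only on $n$.} Put
$$p=N\fq_0\,,\qquad W=\Z_{(l)}\ot\cO\,,\qquad P=U\times\langle\pi_1,\dots,\pi_\delta\rangle\,,\qquad P_m=P\cap(1+l^mW)\,.$$
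All elements of $P\times\langle\pi_0\rangle$ have norm $\equiv1\bmod l^m$.

A \emph{test function} is a locally constant function of compact support on the finite ad\`eles of $E$, or on a specified part of them. Affine maps $g$ act by $(g\Phi)(x)=\Phi(g^{-1}x)$. Call a test function \emph{smoothed} if it is a sum of products $\Phi'\ot\vartheta$ of the following kind: $\Phi'$ lives away from $p$, while $\vartheta$ is supported on $\cO_p=\Z_p\ot\cO$, factors through $\cO/\fq_0=\mathbb F_p$, and has sum $0$ on $\mathbb F_p$. The smoothed functions with values in a ring $A$ form the module $\cS(A)=A\ot\cS(\Z)$. It is stable under $P$ and under $p$-integral translations.

By a \emph{vertex} we mean a vector in $\R^{n+1}$ of the form $(x,1)$ with $x\in E$, called finite, or $(u,0)$ with $u\in P$. Put $e=(0,\dots,0,1)\in\R^n$; it lies in no rational hyperplane of $\R\ot E$. For vertices $v_0,\dots,v_n$ and $x\in E$, let $[v_0,\dots,v_n](x)$ be the sign of $\det(v_0,\dots,v_n)$ if $(x+\epsilon e,1)\in\sum_i\R_{>0}v_i$ for all small $\epsilon>0$, and $0$ otherwise. This symbol is equivariant for affine maps with totally positive linear part, and
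\begin{equation}\tag{3.1}
\sum_{i=0}^{n+1}(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_{n+1}]=0\,.
\end{equation}
In fact, the $v_i$ lie in an open half space. So the sum is the degree, at a generic point, of a map from the boundary of a simplex into an open hemisphere (compare [4]).

Define $\langle v_0,\dots,v_n\,|\,\Phi\rangle$ as the value at $t=0$ of
$$\sum_{x\in E}[v_0,\dots,v_n](x)\,\Phi(x)\exp(-t\cdot x)\qquad(t\in\R_{>0}^n)\,.$$
If all vertices are finite, this is a finite sum for every test function $\Phi$. For arbitrary vertices it makes sense on $\cS(\Z)$, by the device of Cassou-Nogu\`es [3]. To see this, expand $\vartheta$ in the non-trivial characters $\vartheta'$ of $\mathbb F_p$. Let $(u_j,0)$ be the vertices which are not finite, and take an integer $N>0$ prime to $p$ such that all $Nu_j$ are periods of $\Phi'$. The series for $\Phi'\ot\vartheta'$ is a finite sum divided by
$$\prod_j\big(1-\vartheta'(Nu_j)\exp(-t\cdot Nu_j)\big)\,,$$
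and $\vartheta'(Nu_j)\ne1$. So the series for $\Phi$ is holomorphic at $0$, with value in $\Z[1/p]$. The pairing therefore extends to $\cS(A)$ for every $\zl$-algebra $A$. It satisfies (3.1) and is invariant under $P$ and under $p$-integral translations.

Put $o=(0,1)$ and $\infty=(1,0)$. As $n+1$ vertices of the form $(u,0)$ are linearly dependent, $(u_1,\dots,u_n)\mapsto\langle o,u_1\infty,\dots,u_n\infty\,|\,\cdot\,\rangle$ is a homogeneous cocycle of $P$. This is the Shintani cocycle, and it gives
$$\Sh:H_{n-1}(P,\cS(A))\to A\,.$$
Let $[U]$ be the fundamental class of $U$. The cones attached to its standard representing cycle form, up to a sign $\pm$, a signed fundamental domain for $U$ on $\R_{>0}^n$ [4,8]. By Shintani's formula [17], the value at $s=0$ of the zeta function of a cone is the value at $t=0$ of the series above, since that series is holomorphic. Thus, for $U$-invariant smoothed $\Phi$ with $\Phi(0)=0$ and values in characteristic zero,
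\begin{equation}\tag{3.2}
\Sh([U]\ot\Phi)=\pm\sum_{x\gg0,\ x\bmod U}\Phi(x)\,Nx^{-s}\Big|_{s=0}\,.
\end{equation}

Away from $l$ we can integrate $R$-valued test functions, using the Haar measure for which the integral ad\`eles have volume $1$. Let $\cT'$ be the module of $R$-valued test functions away from $lp$ which are fixed by $\pi_0$. For $\Phi\in\cT'$ and $y\in\cO$ prime to $l$ put
$$\Phi_y=\Phi\ot\one_{\cO_p\setminus\fq_0\cO_p}\ot\one_{y+l^m\cO_l}\,.$$
This function is smoothed, because $p-1=0$ in $R$. Put $P'=P_m\times\langle\pi_0\rangle$. On $H_n(P',R)=R\ot\bigwedge^nP'$ define
$$\vol(u_1\wedge\dots\wedge u_n)=\det(l^{-m}\log_lu_1,\dots,l^{-m}\log_lu_n)\,.$$
Finally set $e_n=\prod_{0\le i<n}(2^n-2^i)$.

\begin{stat}{Lemma 5}
$e_n\Sh(\fz_y)=\pm e_n\,Ny\cdot\vol\big((\textstyle\int\fz)\wedge\pi_0\big)$ \ for all $\fz\in H_{n-1}(P_m,\cT')$.
\end{stat}

\proof Let $\cT$ be the module of all $R$-valued test functions away from $l$, and $\cT^\circ$ the submodule of smoothed ones. The group $\cA=l^mW\rtimes P'$ acts on $\cT$. It preserves both the integral and the coset $y+l^m\cO_l$. Let $\cA^\circ\le\cA$ be generated by $P_m$ and the $p$-integral translations in $\cA$; it acts on $\cT^\circ$. We first show that
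\begin{equation}\tag{3.3}
\textstyle\int:H_*(\cA,\cT)\xrightarrow{\ \simeq\ }H_*(\cA,R)\qquad\text{and}\qquad H_*(\cA^\circ,\cT^\circ)=0\,.
\end{equation}
By the Hochschild--Serre spectral sequence it suffices to treat the translation subgroups.

The module $\cT$ is the direct limit of the modules $R[l^mW/L]$, where $L=l^mN\cO$ and $l\nmid N$. On each of these, $\int$ is $N^{-n}$ times the augmentation. The first claim thus follows from Shapiro's lemma and $H_*(L,R)=\bigwedge^*(R\ot L)=H_*(l^mW,R)$.

A finitely generated translation submodule of $\cT^\circ$ is killed by $1+b+\dots+b^{p-1}$ for a suitable translation $b$: take one which is a period away from $p$ and non-zero modulo $\fq_0$. This element acts on homology as $p\in R^\times$, and the second claim follows.

Now consider the homogeneous $n$-cocycle of $\cA$ which counts points in simplices,
$$\theta(g_0,\dots,g_n)(\Phi)=\langle g_0o,\dots,g_no\,|\,\Phi\ot\one_{y+l^m\cO_l}\rangle\qquad(\Phi\in\cT)\,.$$
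It vanishes on $P'$, which fixes $o$. By (3.3) it defines a linear form $\bar\theta$ on $H_n(\cA,R)$. We claim that
\begin{equation}\tag{3.4}
\Sh(\fz_y)=\pm\bar\theta\big((\textstyle\int\fz)\wedge\pi_0\big)\,.
\end{equation}
On $(\cA^\circ,\cT^\circ)$ we have the prism cochain
$$\Pi(g_1,\dots,g_n)(\Phi)=\sum_{i=1}^n(-1)^{i-1}
\langle g_1o,\dots,g_io,g_i\infty,\dots,g_n\infty\,|\,\Phi\ot\one_{y+l^m\cO_l}\rangle\,.$$
By (3.1) its coboundary is $\pm\theta$. On $P_m$ only the term $i=1$ survives, and it is the Shintani cocycle.

Represent $\fz$ by a cycle, and put $\fz^\circ=\fz\ot(1-\pi_0)\one_{\cO_p}$. By (3.3), $\fz^\circ$ is the boundary of a chain $\fz_1$ of $\cA^\circ$ with coefficients in $\cT^\circ$. Since $\pi_0$ fixes $\cT'$, it is also the boundary of a chain $\fz_2$ of $P'$ with coefficients in $\cT$. Namely, $\fz_2$ is, up to sign, the cross product of $\fz\ot\one_{\cO_p}$ with the $1$-chain given by $\pi_0$. As $\theta(\fz_2)=0$,
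$$\Sh(\fz_y)=\Pi(\fz^\circ)=\pm\theta(\fz_1)=\pm\theta(\fz_1-\fz_2)\,.$$
The integral vanishes on $\cT^\circ$, so it maps the cycle $\fz_1-\fz_2$ to $\pm(\int\fz)\wedge\pi_0$. This proves (3.4).

It remains to identify $\bar\theta$. By the prism argument again, it does not change when the base point $o$ is replaced by $(y,1)$. The homothety $h$ with centre $y$ and ratio $2$ normalizes $\cA$, fixes this base point and the coset $y+l^m\cO_l$, and multiplies $\int$ by $2^{-n}$. Hence $\bar\theta\circ h_*=2^n\bar\theta$.

The map $g\mapsto l^{-m}(gy-y)$ is a homomorphism $\cA\to\cO/l^m$, and conjugation by $h$ doubles it. The cup product of its $n$ coordinates is therefore a second linear form $\theta'$ on $H_n(\cA,R)$ with $\theta'\circ h_*=2^n\theta'$.

The group $H_n(l^mW,R)$ is generated by the fundamental class of $l^m\cO$, which lifts to $H_n(\cA,\cT)$ with the characteristic function of the integral ad\`eles as coefficient. On this class $\theta'$ is $\pm1$. So is $\bar\theta$, because a fundamental parallelotope of $l^m\cO$ contains exactly one point of $y+l^m\cO$. Thus a suitable $\bar\theta\pm\theta'$ vanishes on the image of $H_n(l^mW,R)$.

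The other graded pieces of the Hochschild--Serre filtration of $H_n(\cA,R)$ are subquotients of $H_{n-i}(P',H_i(l^mW,R))$ with $i<n$. On these $h$ acts as $2^i$. Therefore $e_n(\bar\theta\pm\theta')=0$.

For $u\in P'$ we have $l^{-m}(uy-y)\equiv y\,l^{-m}\log_lu\bmod l^m$. So $\theta'=\pm Ny\cdot\vol$ on $H_n(P',R)$, and Lemma 5 follows from (3.4).

Let $h^+$ be the narrow class number of $E$, and put $h_S=h^+\prod_{\fp\in S,\,\fp\nmid\infty}(1-N\fp^{-1})$.

\begin{stat}{Lemma 6}
$\lim_{m\to\infty}\xi_m=\pm(-1)^\delta\,w\,h_S\det\log_l^\alpha$.
\end{stat}

\proof Write $\cO_i$ for the completion of $\cO$ at $\fq_i$. Let $\fa$ run through integral ideals, prime to $\Sigma$ and $p$, which represent the narrow classes. In (2.1) put $\fb=x\fa^{-1}$, so that $\psi(\fb)=\sum_{i\ge0}\ell_i(x)-\psi(\fa)$. Then (3.2) gives
$$\xi=\pm\sum_\fa z^{-\psi(\fa)}\,\Sh\Big([U]\ot\Phi_\fa\ot\vartheta\ot\bigotimes_{i\ge1}z^{\ell_i}\one_{\cO_i^\times}\Big)\,.$$
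Here $\vartheta=z^{\ell_0}\one_{\cO_p\setminus\fq_0\cO_p}$. Its sum over $\mathbb F_p$ is $0$ in $\fA$, so the test function is smoothed. The factor $\Phi_\fa$ lives away from $p\fq_1\cdots\fq_\delta$ and has the following components:
\begin{enumerate}
\item[] at $l$, the function $\omega(Ny/N\fa)^{-1}$ on the set of $y\in\cO_l^\times$ with $Ny/N\fa\equiv\omega(Ny/N\fa)\bmod l^m$;
\item[] at the other primes $\fp\in S$, the function $\one_{\cO_\fp^\times}$;
\item[] elsewhere, the function $\one_{\fa\cO_\fp}$.
\end{enumerate}
It is fixed by $P$.

We first extract the factor $(z-1)^\delta$. Let $P$ act on the functions at $\fq_i$ by $(u*\Phi)(x)=z^{\ell_i(u)}\Phi(u^{-1}x)$. This action fixes $\vartheta$. Since $\sum_{i\ge0}\ell_i=0$ on $P$, the action on the tensor product is unchanged. For $i\ge1$ consider the $1$-cocycle
$$f_i(u)=z^{\ell_i}(\one_{\cO_i}-\one_{u\cO_i})\,.$$
It depends only on $\ord_{\fq_i}u$, and $f_i(\pi_i)=z^{\ell_i}\one_{\cO_i^\times}$ is fixed by $U$ and by the $\pi_j$ with $j\ne i$. Orient $P$ so that
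$$(\ord_{\fq_1}\cup\dots\cup\ord_{\fq_\delta})\cap[P]=[U]\,.$$
By the K\"unneth formula for $P=U\times\prod_i\langle\pi_i\rangle$, the argument of $\Sh$ above equals
$$\big(f_1\cup\dots\cup f_\delta\cup(\Phi_\fa\ot\vartheta)\big)\cap[P]\,.$$
Subtracting the coboundary $\one_{\cO_i}-u*\one_{\cO_i}$ from $f_i(u)$ leaves
$$(z^{\ell_i}-1)(\one_{\cO_i}-\one_{u\cO_i})+(z^{\ell_i(u)}-1)\one_{u\cO_i}\,.$$
As $z-1$ is not a zero divisor, this is $z-1$ times a cocycle. The reduction of that cocycle modulo $z-1$ is
$$f_i'(u)=\ell_i\cdot(\one_{\cO_i}-\one_{u\cO_i})+\ell_i(u)\one_{u\cO_i}\,.$$
It follows that
$$\xi_m=\pm\sum_\fa\Sh\Big(\big(f_1'\cup\dots\cup f_\delta'\cup(\Phi_\fa\ot\one_{\cO_p\setminus\fq_0\cO_p})\big)\cap[P]\Big)\,.$$
We have $N\fq_i=1$ in $R$, and the sum of $\ell_i$ over $(\cO/\fq_i)^\times$ is $0$ because $l$ is odd. Hence $\int f_i'(u)=\ell_i(u)$. Moreover $\pi_0$ fixes the values of $f_i'$, as $\pi_0\equiv1\bmod\fq_i$.

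Next decompose the support of $\Phi_\fa$ at $l$ into cosets $y+l^m\cO_l$. The narrow ray class group modulo $l^m$ maps onto $\Ga/\Ga_m$. So the number of pairs $(\fa,\,y\bmod l^m)$ which occur is
$$\frac{h^+\,|(\cO/l^m)^\times|}{[\Ga:\Ga_m]}=w\,h^+\,l^{m(n-1)}\prod_{\fp\mid l}(1-N\fp^{-1})\,.$$
They fall into $P$-orbits with stabilizer $P_m$. By the projection formula, the orbit of $(\fa,y)$ contributes $\omega(Ny/N\fa)^{-1}\Sh(\fz_y)$, where $\fz\in H_{n-1}(P_m,\cT')$ satisfies
$$\int\fz=N\fa^{-1}\prod_{\fp\in S,\,\fp\nmid l\infty}(1-N\fp^{-1})\cdot(\ell_1\cup\dots\cup\ell_\delta)\cap[P_m]\,.$$
Here $[P_m]$ is the transfer of $[P]$.

Lift $\ell_i$ to a homomorphism $\tilde\ell_i:P\to\zl$ which equals $\phi_i$ on $U$, and put
$$\mathcal R_m=\det\begin{pmatrix}
\log_l\varepsilon_j&\phi_i(\varepsilon_j)\\
l^{-m}\log_l\pi_0&0\\
\log_l\pi_j&\tilde\ell_i(\pi_j)\end{pmatrix}.$$
The blocks have $n-1,1,\delta$ rows and $n,\delta$ columns. Then
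$$\vol\big(((\ell_1\cup\dots\cup\ell_\delta)\cap[P_m])\wedge\pi_0\big)\equiv[P:P_m]\,l^{-m(n-1)}\,\mathcal R_m\bmod l^m\,.$$
Indeed, both sides are the analogous determinant, with integral entries, formed with an oriented basis of $P_m$ and with $l^{-m}\log_l$ in every row. The sign is checked by substituting $\ord_{\fq_i}$ for $\ell_i$.

Apply Lemma 5, use $\omega(Ny/N\fa)^{-1}Ny/N\fa=1$ in $R$, and sum over the orbits. The result is
$$e_n\xi_m\equiv\pm e_n\,w\,h_S\,\mathcal R_m\bmod l^m\,.$$
As $m\to\infty$, we have $l^{-m}\log_l\pi_0\to1$ and $\log_l\pi_j\to b_j$, while the lower right block stays bounded. By Lemma 2, $\mathcal R_m\to(-1)^\delta\det\log_l^\alpha$. Since $e_n\ne0$ does not depend on $m$, Lemma 6 follows.

\Section{4}{Proof of the theorem}

We first prove the proposition. Lemmas 4 and 6 give
$$\det(\beta c_E^\alpha)=-\epsilon_n\,h_S\det\log_l^\alpha\,,$$
with a sign $\epsilon_n$ which depends only on $n$. In the bases of \S3 we have $\det\log_\infty=R^+/\sqrt{d_E}$, where $R^+$ is the regulator of $U$ and $d_E$ the discriminant. Now $h^+R^+$ is $2^{n-1}$ times the product of the class number and the regulator of $E$. So the analytic class number formula reads
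$$\zeta_{E,S}^*(1)=\lim_{s\to1}(1-s)\zeta_{E,S}(s)=-h_S\det\log_\infty\,.$$
Hence the proposition holds up to the sign $\epsilon_n$.

To find the sign, take for $E$ a real abelian field of degree $n$. By Brumer's theorem $\delta=0$. Writing $\zeta_l(s)=\kappa^{1-s}(\la_S)$, we then have
$$\det(\beta c_E^\alpha)=\frac{n\det J(1)}{\log\kappa(\ga)}=n\lim_{s\to1}(1-s)\zeta_l(s)\,,\qquad
\det\log_l^\alpha=n\,\frac{R_l^+}{\sqrt{d_E}}\,.$$
Here $R_l^+$ is the $l$-adic regulator of $U$, and the sign of $R_l^+/\sqrt{d_E}$ is the usual one, fixed by the positivity of its real analogue. The residue formula [5] says that $\lim_{s\to1}(s-1)\zeta_l(s)=h_SR_l^+/\sqrt{d_E}$, and this number is non-zero. So $\epsilon_n=1$, and the proposition is proved.

Now let $K/k$ be as in the introduction. Under the assumption of the theorem, a frame satisfying (i) exists by [16] or [10]. Let $\beta$ be any frame satisfying (i). Both sides of (ii) are multiplicative in $\chi$. So we may take $\chi=\ind_{G(F/E)}^{\bG}1$ for a field $E$ between $k$ and $F$.

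By Shapiro's lemma, the complex
$$C'=\La G(E_\infty/E)\ot_{\La G(K/E)}C$$
is as in the proposition, and $\beta$ induces an isomorphism $\beta':C_1'\to C_2'\oplus C_0'$. The map $\Det$ and the Iwasawa $L$-function are compatible with restriction and deflation [14, Lemma 9 and Proposition 12]. Therefore (i) gives $\det(\beta'c')=\la_S$, the pseudomeasure of $E_\infty/E$.

For an automorphism of a $\ql\bG$-module or an $\R\bG$-module, $\Det$ at $\chi$ is the determinant on the $G(F/E)$-coinvariants. The coinvariants of $\ql\bG\ot_{\La G}C$ form the complex $\ql\ot_\La C'$. Norm and trace identify the maps induced on coinvariants by $\log_l$ and $\log_\infty$ with the corresponding maps for $E$. By Lemma 1 this respects the identification of kernels and cokernels. Since $L_S(s,\chi)=\zeta_{E,S}(s)$, assertion (ii) for $\chi$ is the proposition for $E$, $C'$ and $\beta'$. The theorem is proved.

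\bigskip\bigskip
{\sc References}

\begin{enumerate}\small\itemsep0pt
\item[{[1]}] Breuning, M. and Burns, D., \emph{Leading terms of Artin $L$-functions at $s=0$ and $s=1$.} Compos. Math. {\bf143} (2007), 1427--1464
\item[{[2]}] Burns, D. and Venjakob, O., \emph{On descent theory and main conjectures in non-commutative Iwasawa theory.} J. Inst. Math. Jussieu {\bf10} (2011), 59--118
\item[{[3]}] Cassou-Nogu\`es, P., \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques.} Invent. Math. {\bf51} (1979), 29--59
\item[{[4]}] Charollois, P., Dasgupta, S. and Greenberg, M., \emph{Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's method.} Comment. Math. Helv. {\bf90} (2015), 435--477
\item[{[5]}] Colmez, P., \emph{R\'esidu en $s=1$ des fonctions z\^eta $p$-adiques.} Invent. Math. {\bf91} (1988), 371--389
\item[{[6]}] Dasgupta, S. and Spie\ss, M., \emph{Partial zeta values, Gross's tower of fields conjecture, and Gross--Stark units.} J. Eur. Math. Soc. {\bf20} (2018), 2643--2683
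\item[{[7]}] Deligne, P. and Ribet, K., \emph{Values of abelian $L$-functions at negative integers over totally real fields.} Invent. Math. {\bf59} (1980), 227--286
\item[{[8]}] Diaz y Diaz, F. and Friedman, E., \emph{Signed fundamental domains for totally real number fields.} Proc. London Math. Soc. {\bf108} (2014), 965--988
\item[{[9]}] Johnston, H. and Nickel, A., \emph{On the $p$-adic Stark conjecture at $s=1$ and applications.} J. London Math. Soc. {\bf101} (2020), 1320--1366
\item[{[10]}] Johnston, H. and Nickel, A., \emph{An unconditional proof of the abelian equivariant Iwasawa main conjecture and applications.} arXiv:2010.03186
\item[{[11]}] Kakde, M., \emph{The main conjecture of Iwasawa theory for totally real fields.} Invent. Math. {\bf193} (2013), 539--626
\item[{[12]}] Kurihara, M., \emph{Refined Iwasawa theory and Kolyvagin systems of Gauss sum type.} Proc. London Math. Soc. {\bf104} (2012), 728--769
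\item[{[13]}] Nori, M., \emph{Some Eisenstein cohomology classes for the integral unimodular group.} Proc. ICM Z\"urich 1994, Birkh\"auser (1995), 690--696
\item[{[14]}] Ritter, J. and Weiss, A., \emph{Toward equivariant Iwasawa theory, II.} Indag. Math. {\bf15} (2004), 549--572
\item[{[15]}] Ritter, J. and Weiss, A., \emph{Equivariant Iwasawa theory: an example.} Doc. Math. {\bf13} (2008), 117--129
\item[{[16]}] Ritter, J. and Weiss, A., \emph{On the ``main conjecture'' of equivariant Iwasawa theory.} J. Amer. Math. Soc. {\bf24} (2011), 1015--1050
\item[{[17]}] Shintani, T., \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers.} J. Fac. Sci. Univ. Tokyo {\bf23} (1976), 393--417
\item[{[18]}] Spie\ss, M., \emph{Shintani cocycles and the order of vanishing of $p$-adic Hecke $L$-series at $s=0$.} Math. Ann. {\bf359} (2014), 239--265
\end{enumerate}

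\end{document}
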